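\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE On the inhomogeneous H\"older infinity Laplace equation: optimal regularity and (non)uniqueness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract.} The H\"older infinity Laplacian $L$ of order $\alpha\in(0,1)$ is the difference of two global slopes. Chambolle, Lindgren and Monneau solved the Dirichlet problem for $Lu=f$, with $f$ continuous and bounded, and left open whether the solutions are $C^{0,\alpha}$ and whether they are unique. We answer both questions in the negative and identify what remains true: $(a)$ a concave modulus of continuity $\omega$ of $f$ guarantees interior $C^{0,\alpha}$ regularity if and only if $\int_0 \omega(t)/(t|\log\omega(t)|)\,dt<+\infty$; $(b)$ for general $f$, the optimal modulus of continuity of solutions is $r^\alpha\log(1/r)/\log\log(1/r)$; $(c)$ for Lipschitz $f$, the set of solutions is totally ordered and isometric to an interval, which may be nondegenerate. The estimates are obtained by integrating a discounted global Eikonal equation along a discrete chain of scales, following an idea of L\^e and Tapia-Garc\'ia.

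\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ be a nonempty bounded open set and let $\alpha\in(0,1)$. The H\"older infinity Laplacian is the operator
\[
Lu(x):=\sup_{y\in\Ob\setminus\{x\}}\frac{u(y)-u(x)}{|y-x|^\alpha}+\inf_{y\in\Ob\setminus\{x\}}\frac{u(y)-u(x)}{|y-x|^\alpha}.
\]
Given a bounded function $f\in C(\Omega)$ and $g\in C(\partial\Omega)$, its Dirichlet problem is
\begin{equation}\tag{$\mathcal{H}$}\label{H}
\begin{dcases}
Lu(x)=f(x),&\text{for all }x\in\Omega,\\
u(x)=g(x),&\text{for all }x\in\partial\Omega.
\end{dcases}
\end{equation}
Chambolle, Lindgren and Monneau \cite{CLM} derived $L$ as a limit of fractional $p$-Laplacians. Operators of this form also govern the limiting fractional eigenvalue problem \cite{LL}, and an evolution equation has been studied recently in \cite{F2}.

\medskip

The case $f=0$ is well understood: the solution is unique, locally Lipschitz, and an optimal H\"older extension of $g$, see \cite{CLM}. For general $f$, the same paper constructs a viscosity solution $u\in C(\Ob)$ and proves interior $C^{0,\beta}$ estimates for every $\beta<\alpha$. It leaves two questions open:
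\begin{center}
\textit{For general $f$, are the solutions of \eqref{H} of class $C^{0,\alpha}$? Are they unique?}
\end{center}
The closest later result that we know of is due to Fejne \cite{F1}, who proved a comparison principle, and hence uniqueness, for the nonlocal infinity Laplacian when $f$ does not change sign. To the best of our knowledge, both questions have remained open for sign-changing data. For the local infinity Laplacian, such data are known to destroy uniqueness \cite{LW,PSSW}. For its finite difference version, Armstrong and Smart \cite{AS} showed that nonuniqueness requires both an interior maximum and an interior minimum.

\medskip

Our approach comes from the work of L\^e and Tapia-Garc\'ia \cite{LT} on the global slope of a function defined on a metric space $(X,d)$,
\[
G[u](x):=\sup_{y\neq x}\frac{(u(x)-u(y))_+}{d(x,y)}.
\]
They study the discounted global Eikonal equation $\lambda u+G[u]=\ell$. Their guiding idea is that such an equation is a pointwise statement about jumps. It can therefore be integrated along discrete chains, with no use of curves or of local structure. They mention the operator $L$, but do not study \eqref{H}.

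We apply this idea to the set of scales. For $d(x,y)=|x-y|^\alpha$, the equation in \eqref{H} becomes $G[-u]=G[u]+f$. We show that a suitable oscillation $\Phi(r)$ of $u$ at scale $r$ around a point satisfies
\begin{equation}\tag{$\mathcal{G}$}\label{G}
r^{-\alpha}\,\Phi(r)\le G[-\Phi](r)+\mu(r),
\end{equation}
where $\mu(r)$ measures how much $f$ changes sign at that scale. In other words, $-\Phi$ is a supersolution of a global Eikonal equation on the half-line, with variable discount $\lambda=r^{-\alpha}$ and data $\ell=-\mu$. Each optimal jump lowers the H\"older quotient $r^{-\alpha}\Phi(r)$ by at most $\mu(r)$. Moreover, the strict triangle inequality for $d$ forces the jump to be very long when $\mu(r)$ is small. These two facts give estimates that turn out to be sharp.

\medskip

Our main results are listed below. They hold for every $N\ge1$, every $\Omega$ and every $\alpha\in(0,1)$.
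\begin{enumerate}
\item \textit{A sharp criterion for $C^{0,\alpha}$ regularity}: Let $\omega$ be a concave modulus of continuity. All solutions with $f\in C^\omega(\Omega)$ belong to $C^{0,\alpha}_{\rm loc}(\Omega)$ if and only if
\begin{equation}\tag{$D$}\label{D}
\int_0\frac{\omega(t)}{|\log\omega(t)|}\,\frac{dt}{t}<+\infty .
\end{equation}
In particular, the first question has a negative answer. Condition \eqref{D} is strictly weaker than the Dini condition: if $\omega(t)=|\log t|^{-1}(\log|\log t|)^{-s}$ near $0$, then \eqref{D} means $s>0$, while the Dini condition means $s>1$. See Theorem~\ref{thm:criterion}.

\item \textit{The optimal modulus for general data}: Every solution has, locally, a modulus of continuity of order
\[
r^\alpha\,\frac{\log(1/r)}{\log\log(1/r)}.
\]
This holds up to the boundary if $g\in C^{0,\alpha}(\partial\Omega)$. No modulus of smaller order is valid for all continuous $f$. See Theorems~\ref{thm:reg} and~\ref{thm:optimal}.

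\item \textit{Nonuniqueness}: There is a Lipschitz function $f$ for which \eqref{H}, with $g=0$, has a continuum of solutions. So the second question also has a negative answer. See Theorem~\ref{thm:nonunique}.

\item \textit{The set of solutions}: Assume that $f\in C^{0,\gamma}_{\rm loc}(\Omega)$ with $\gamma\in(\alpha,1]$. Then the solutions belong to $C^{0,\gamma}_{\rm loc}(\Omega)$, any two of them are ordered, and $u\mapsto\max u$ is an isometry from the set of solutions onto an interval. An explicit bound on its length gives uniqueness for a class of sign-changing data. We do not know whether this description extends to rougher $f$. See Proposition~\ref{prop:gamma} and Theorem~\ref{thm:structure}.
\end{enumerate}

\section{Preliminaries}

Throughout, $d(x,y)=|x-y|^\alpha$, $D$ is the Euclidean diameter of $\Omega$, and $f\in C(\Omega)$ is bounded. Balls $B_r(x)$ are open and Euclidean, $\dist$ is the Euclidean distance, and $B_r:=B_r(0)$. Global slopes are computed with respect to $d$ on the domain of the function, which is $\Ob$, $\R^N$ or $(0,+\infty)$. We write $[u]_\gamma$ for the $\gamma$-H\"older seminorm, $\osc u:=\sup u-\inf u$, and
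\[
Q_u(x,y):=\frac{|u(x)-u(y)|}{d(x,y)},\qquad \Theta(t):=\frac{\log(16t)}{\log\log(16t)}\quad\text{for }t\ge1 .
\]
We set $\Theta(t):=\Theta(1)$ for $t<1$, so that $\Theta\ge1$ is nondecreasing. The symbol $C_\alpha$ denotes constants that depend only on $\alpha$.

A \textit{modulus} is a continuous, concave, nondecreasing function $\omega:[0,+\infty)\to[0,+\infty)$ that vanishes exactly at $0$. We write $f\in C^\omega(\Omega)$ if $|f(x)-f(y)|\le C\omega(|x-y|)$ on $\Omega$ for some constant $C$.

The following consequence of the definition of $G$ is used repeatedly: if $u-v$ attains its maximum at $x$, then
\begin{equation}\label{touch}
G[-u](x)\le G[-v](x)\qquad\text{and}\qquad G[u](x)\ge G[v](x).
\end{equation}

We recall the notion of solution from \cite{CLM}. Only continuous functions are needed here.

\begin{definition}
A function $u\in C(\Ob)$ is a subsolution (resp.\ supersolution) of $Lu=f$ if $L\varphi(x)\ge f(x)$ (resp.\ $L\varphi(x)\le f(x)$) whenever $x\in\Omega$, $\varphi\in C^1(\Omega)\cap C(\Ob)$, $\varphi(x)=u(x)$ and $\varphi\ge u$ (resp.\ $\varphi\le u$) on $\Ob$. It is a solution of $Lu=f$ if it is both. It is a solution of \eqref{H} if, in addition, $u=g$ on $\partial\Omega$.
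\end{definition}

Since $\alpha<1$, test functions satisfy $Q_\varphi(x,y)\to0$ as $y\to x$. Therefore $L\varphi(x)=G[-\varphi](x)-G[\varphi](x)$. The next proposition is the analogue for $L$ of the equivalence between viscosity and pointwise solutions in \cite[Section 4]{LT}. Both sides of the inequalities are allowed to be $+\infty$.

\begin{proposition}\label{prop:pointwise}
A function $u\in C(\Ob)$ is a subsolution of $Lu=f$ if and only if $G[u]+f\le G[-u]$ at every point of $\Omega$. It is a supersolution if and only if $G[u]+f\ge G[-u]$ at every point of $\Omega$.
\end{proposition}

\begin{proof}
By symmetry, it is enough to treat subsolutions. The pointwise inequality implies the viscosity one by \eqref{touch}.

Conversely, let $u$ be a subsolution and let $x\in\Omega$ satisfy $G[-u](x)<+\infty$. Fix $S>G[-u](x)$ and $y\in\Ob\setminus\{x\}$. The functions $\psi_\eps:=S(|\cdot-x|^2+\eps^2)^{\alpha/2}$ satisfy $[\psi_\eps]_\alpha\le S$. Let $c_\eps$ be the maximum of $u-\psi_\eps$, attained at $x_\eps$. Since $x$ is the only maximizer of $u-\psi_0$, we have $x_\eps\to x$ as $\eps\to0$.

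Choose a smooth function $w_\eps$ with $u\le w_\eps\le u+\eps$ on $\Ob$. Fix a smooth $\chi:\R^N\to[0,1]$ that vanishes near $x$ and has $\chi(y)=1$. Then $\varphi:=(1-\chi)(\psi_\eps+c_\eps)+\chi w_\eps$ satisfies
\[
u\le\varphi\le\psi_\eps+c_\eps+\eps\chi\quad\text{on }\Ob,
\]
with equalities at $x_\eps$ for small $\eps$. Hence
\[
f(x_\eps)\le G[-\varphi](x_\eps)-G[\varphi](x_\eps)\le S+O(\eps)-\frac{(u(x_\eps)-u(y)-\eps)_+}{d(x_\eps,y)}.
\]
We conclude by letting $\eps\to0$, taking the supremum over $y$, and letting $S$ decrease to $G[-u](x)$.
\end{proof}

From now on we use the pointwise formulation. By \eqref{touch}, the maximum of two subsolutions is a subsolution, and the minimum of two supersolutions is a supersolution. We end the section with three facts needed for the examples.

\begin{proposition}\label{prop:facts}
Let $v,w:\R^N\to\R$ be continuous.
\begin{itemize}
\item[$(i)$] If $v$ vanishes outside $\Omega$ and $x\in\Omega$, then $G[v](x)$ is the same whether it is computed in $\R^N$ or in $\Ob$.
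\item[$(ii)$] If $v\in C_c^\infty(\R^N)$, then $G[v]$ is Lipschitz with constant at most $[\nabla v]_\alpha$.
\item[$(iii)$] Assume that $Q_v(x,y)\le\eta$ whenever $|x-y|\le t$, and that $Q_w(x,y)\le\eta$ whenever $|x-y|\ge t$. Then
\[
\max\{G[v],G[w]\}-\eta\le G[v+w]\le\max\{G[v],G[w]\}+\eta .
\]
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ A point $y\notin\Ob$ can be replaced by a point of $\partial\Omega$ on the segment $[x,y]$.

$(ii)$ For every $h\neq0$, the gradient of $x\mapsto(v(x)-v(x+h))/|h|^\alpha$ is bounded by $[\nabla v]_\alpha$.

$(iii)$ The upper bound is clear. If $G[v](x)>\eta$, then the supremum defining $G[v](x)$ can be restricted to $|x-y|>t$, which gives $G[v+w](x)\ge G[v](x)-\eta$. If $G[v](x)\le\eta$, this inequality is trivial. The same argument applies to $w$.
\end{proof}

\section{A discounted global Eikonal equation for the oscillation}

\subsection{Integration along chains}

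We first derive inequality \eqref{G}.

\begin{proposition}\label{prop:eikonal}
Let $u$ be a solution of $Lu=f$ and let $B_R(x_0)\subset\Omega$. For $r>0$, set
\begin{equation}\label{Phi}
\Phi(r):=\max\big\{u(x)-u(y):\ x,y\in\Ob,\ |x-x_0|+|y-x_0|\le r\big\}.
\end{equation}
Let $\mu:(0,R)\to[0,+\infty)$ satisfy $\min\{-f(x),f(y)\}\le\mu(r)$ for all $x,y\in\overline B_r(x_0)$. Then $\Phi$ is bounded, nondecreasing and upper semicontinuous (usc), and \eqref{G} holds for every $r\in(0,R)$.
\end{proposition}

\begin{proof}
Clearly $\Phi$ is nondecreasing and $0\le\Phi\le\osc u$. By compactness it is right continuous, and hence usc.

Fix $r\in(0,R)$ and set $K:=G[-\Phi](r)$. We may assume that $\Phi(r)>0$ and $K<+\infty$. Let $(x,y)$ be optimal in \eqref{Phi}. Then $x,y\in\Omega$ and $0<|x-y|\le r$. For any $z\in\Ob$, the pair $(z,y)$ is admissible for $\Phi(r+|z-x|)$, so
\[
u(z)-u(x)\le\Phi(r+|z-x|)-\Phi(r)\le K\,d(z,x).
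\]
Thus $G[-u](x)\le K$. In the same way, $G[u](y)\le K$. The equation at $x$ and at $y$ now gives
\[
r^{-\alpha}\Phi(r)\le G[u](x)\le K-f(x)\qquad\text{and}\qquad r^{-\alpha}\Phi(r)\le G[-u](y)\le K+f(y).
\]
Taking the smaller of the two bounds, we obtain \eqref{G}.
\end{proof}

The discount in \eqref{G} is unbounded and the data $\ell=-\mu$ is nonpositive, so the theorems of \cite{LT} do not apply directly. We use their method instead: we build a chain of optimal jumps and sum along it. Set $c:=1-2^{\alpha-1}\in(0,1)$. We need the following strict triangle inequality:
\begin{equation}\label{snow}
q^\alpha+(1-q)^\alpha-1\ge c\,q^\alpha(1-q)^\alpha,\qquad\text{for all }q\in(0,1).
\end{equation}
To check it, assume by symmetry that $q\le1/2$. Then the left hand side is at least $q^\alpha-q\ge cq^\alpha$.

\begin{lemma}\label{lem:chain}
Let $\Phi:(0,+\infty)\to[0,+\infty)$ be bounded, nondecreasing and usc, and set $\sigma(r):=r^{-\alpha}\Phi(r)$. Let $R,m>0$, let $\mu:(0,R)\to(0,m]$ be nondecreasing, and let $A\ge em/c$. Assume that every $r$ with $\sigma(r)>A$ satisfies both $r<R$ and \eqref{G}. Then, for all $r\in(0,R]$,
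\begin{align}
\sigma(r)&\le 2A+\alpha\int_r^R\frac{\mu(t)}{\log(em/\mu(t))}\,\frac{dt}{t},\label{chain1}\\
\sigma(r)&\le 2A+C_\alpha\, m\,\Theta(R/r).\label{chain2}
\end{align}
\end{lemma}

\begin{proof}
Call $\rho>0$ a \textit{record} if $\sigma\le\sigma(\rho)$ on $[\rho,+\infty)$. The function $\sigma$ is usc and tends to $0$ at infinity. So, for every $s>0$, it attains its maximum over $[s,+\infty)$ at some record $\hat s$.

\medskip

\textbf{Claim:} \textit{if $\rho$ is a record with $\sigma(\rho)>A$, then there is a record $\rho'>\rho$ such that}
\begin{equation}\label{step}
\sigma(\rho)-\sigma(\rho')\le\mu(\rho)\qquad\text{and}\qquad\Big(\frac{\rho'}{\rho}\Big)^\alpha\ge\frac{c\,\sigma(\rho)}{\mu(\rho)}\ge\frac{em}{\mu(\rho)}.
\end{equation}

By \eqref{G}, we have $G[-\Phi](\rho)\ge A-m>0$. The quotient $(\Phi(s)-\Phi(\rho))/(s-\rho)^\alpha$ is usc in $s>\rho$ and tends to $0$ at infinity. Since $\rho$ is a record, the quotient is at most $\sigma(\rho)(s^\alpha-\rho^\alpha)/(s-\rho)^\alpha$, so it also tends to $0$ as $s\to\rho^+$. Hence $G[-\Phi](\rho)$ is attained at some $s>\rho$. With $q:=\rho/s$, inequality \eqref{G} reads
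\[
(1-q)^\alpha\big(\sigma(\rho)-\mu(\rho)\big)\le\sigma(s)-q^\alpha\sigma(\rho).
\]
Using \eqref{snow}, we get
\[
\big(\sigma(\rho)-\sigma(s)\big)+c\,q^\alpha(1-q)^\alpha\sigma(\rho)\le(1-q)^\alpha\mu(\rho).
\]
Both terms on the left are nonnegative, so each of them is bounded by the right hand side. The claim follows with $\rho':=\hat s$.

\medskip

Fix $r\in(0,R]$. Set $r_0:=\hat r$, and set $r_{k+1}:=r_k'$ as long as $\sigma(r_k)>A$. For such $k$ we have $r_k<R$ and $r_{k+1}\ge e\,r_k$. So the chain stops at some $n\ge0$, with $\sigma(r_n)\le A$. Summing \eqref{step}, we obtain
\[
\sigma(r)\le\sigma(r_0)\le A+\sum_{k=0}^{n-1}\mu(r_k).
\]
The last term of the sum is at most $m\le A$. If $k\le n-2$, then $r_{k+1}<R$. Since $\mu/\log(em/\mu)$ is nondecreasing, the second part of \eqref{step} gives
\[
\mu(r_k)\le\frac{\mu(r_k)}{\log(em/\mu(r_k))}\,\alpha\log\frac{r_{k+1}}{r_k}\le\alpha\int_{r_k}^{r_{k+1}}\frac{\mu(t)}{\log(em/\mu(t))}\,\frac{dt}{t}.
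\]
This proves \eqref{chain1}.

For \eqref{chain2}, we may assume that $\sigma(r_0)>2A$. Let $J:=\lfloor\sigma(r_0)/(2m)\rfloor$. By induction, $\sigma(r_k)\ge\sigma(r_0)-km\ge\sigma(r_0)/2>A$ for all $k\le J$. Therefore $r_J<R$, and \eqref{step} yields $(R/r)^\alpha\ge(cJ)^J$. It follows that $J+1\le C_\alpha\Theta(R/r)$. Since $\sigma(r)\le2m(J+1)$, we obtain \eqref{chain2}.
\end{proof}

\subsection{Regularity results}

\begin{theorem}\label{thm:reg}
Let $u$ be a solution of \eqref{H}. Let $B_R(x_0)\subset\Omega$ and $r:=|x-x_0|\in(0,R]$.
\begin{itemize}
\item[$(i)$] If $\omega$ is a modulus and $|f-f(x_0)|\le\omega(|\cdot-x_0|)$ on $B_R(x_0)$, then
\[
|u(x)-u(x_0)|\le C_\alpha r^\alpha\left(\frac{\osc u}{R^\alpha}+\omega(R)+\int_r^R\frac{\omega(t)}{\log(e\,\omega(R)/\omega(t))}\,\frac{dt}{t}\right).
\]
\item[$(ii)$] With no further assumption on $f$,
\[
|u(x)-u(x_0)|\le C_\alpha r^\alpha\left(\frac{\osc u}{R^\alpha}+\|f\|_\infty\,\Theta(R/r)\right).
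\]
\item[$(iii)$] If $M:=[g]_\alpha+D^{-\alpha}\osc u+\|f\|_\infty$ is finite, then
\[
|u(y)-u(z)|\le C_\alpha M\,|y-z|^\alpha\,\Theta(D/|y-z|),\qquad\text{for all }y\neq z\text{ in }\Ob.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Phi$ be given by \eqref{Phi}, so that $|u(x)-u(x_0)|\le\Phi(r)$.

$(i)$ According to the sign of $f(x_0)$, either $-f\le\omega(t)$ or $f\le\omega(t)$ on $\overline B_t(x_0)$. So Proposition~\ref{prop:eikonal} applies with $\mu=\omega$. We conclude by \eqref{chain1}, with $m=\omega(R)$ and $A=R^{-\alpha}\osc u+em/c$.

$(ii)$ Take $\mu\equiv m$ with $m>\|f\|_\infty$, define $A$ as above, apply \eqref{chain2}, and let $m$ decrease to $\|f\|_\infty$.

$(iii)$ We may assume that $M>0$. Take $\mu\equiv m:=M$. For $p\in\partial\Omega$, set
\[
\Psi(t):=\max\{u(y)-u(p):\ y\in\Ob,\ |y-p|\le t\}.
\]
If $t^{-\alpha}\Psi(t)>M$, then $t<D$ and every maximizer $y$ lies in $\Omega$. In this case, as in Proposition~\ref{prop:eikonal},
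\[
t^{-\alpha}\Psi(t)\le G[u](y)\le G[-u](y)+M\le G[-\Psi](t)+M.
\]
We apply \eqref{chain2} to $\Psi$, with $R=D$ and $A=eM/c$, and then repeat the argument for $-u$. This gives
\begin{equation}\label{bdry}
\osc\big(u|_{\Ob\cap\overline B_t(p)}\big)\le C_\alpha M\,t^\alpha\,\Theta(D/t),\qquad\text{for all }t>0 .
\end{equation}
Now let $x_0\in\Omega$, let $p\in\partial\Omega$ be a nearest point to $x_0$, and set $R:=|x_0-p|$. For $t\ge R$ we have $\overline B_t(x_0)\subset\overline B_{2t}(p)$. So \eqref{bdry} yields $t^{-\alpha}\Phi(t)\le C_\alpha M\Theta(D/t)$ for $t\ge R$. Consequently, \eqref{chain2} applies to $\Phi$ with $A=C_\alpha M\Theta(D/R)$. It gives a bound of the same form for $t<R$.
\end{proof}

\begin{remark}\normalfont
No smoothness of the data can give $C^{0,\alpha}$ regularity up to the boundary. In fact, if $\sup f<0$, then no solution belongs to $C^{0,\alpha}(\Ob)$. Otherwise $G[-u]=G[u]+f\le[u]_\alpha+\sup f$ in $\Omega$. Since $\Omega$ is dense in $\Ob$, this would give $[u]_\alpha\le[u]_\alpha+\sup f$.
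\end{remark}

In the interior, solutions are also at least as regular as $f$, up to the Lipschitz class. The proof doubles the variables in the manner of Ishii and Lions \cite{IL}.

\begin{proposition}\label{prop:gamma}
Let $u$ be a solution of $Lu=f$, let $B_R(x_0)\subset\Omega$ and let $\gamma\in(0,1]$. Assume that $f$ is $\gamma$-H\"older on $B_R(x_0)$ with constant $F$. Then
\[
|u(x)-u(x_0)|\le M|x-x_0|^\gamma\quad\text{for all }x\in\Ob,\qquad\text{where }M:=\max\left\{\frac{\osc u}{R^\gamma},\frac{D^\alpha F}{2(1-\alpha)}\right\}.
\]
\end{proposition}

\begin{proof}
Suppose not. Then $u(x)-u(y)-M(|x-x_0|+|y-x_0|)^\gamma$ has a positive maximum over $\Ob\times\Ob$, attained at some pair $(x,y)$. Set $r:=|x-x_0|+|y-x_0|$ and $\Delta:=u(x)-u(y)>Mr^\gamma$. Then $0<r<R$.

Let $z\in\Ob\setminus\{x\}$ satisfy $u(z)\ge u(x)$, and set $\rho:=|z-x|$ and $s:=(u(z)-u(x))/\rho^\alpha$. By maximality,
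\[
s\rho^\alpha\le M\big((r+\rho)^\gamma-r^\gamma\big)\le\Delta\rho/r.
\]
In particular, $G[-u](x)$ is finite. Since $|z-y|^\alpha\le\rho^\alpha+\alpha r\rho^{\alpha-1}$, we get
\[
u(z)-u(y)-s|z-y|^\alpha\ge\Delta-\alpha sr\rho^{\alpha-1}\ge(1-\alpha)\Delta .
\]
Together with $G[-u](y)\ge\Delta D^{-\alpha}$, this shows that
\[
G[-u](y)\ge G[-u](x)+(1-\alpha)\Delta D^{-\alpha}.
\]
Symmetrically, $G[u](y)$ is finite and $G[u](x)\ge G[u](y)+(1-\alpha)\Delta D^{-\alpha}$. By the equation, all four slopes are finite. Adding the two inequalities, we obtain $f(y)-f(x)\ge2(1-\alpha)\Delta D^{-\alpha}>Fr^\gamma$, which is impossible.
\end{proof}

\section{Optimality results}

In this section we assume, after a translation, that $\overline B_{r_0}\subset\Omega$ for some $r_0>0$. We prove the following two theorems.

\begin{theorem}\label{thm:criterion}
Let $\omega$ be a modulus.
\begin{itemize}
\item[$(i)$] If \eqref{D} holds and $f\in C^\omega(\Omega)$, then every solution of $Lu=f$ belongs to $C^{0,\alpha}_{\rm loc}(\Omega)$.
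\item[$(ii)$] If \eqref{D} fails, then there are $f\in C^\omega(\Omega)$ and a solution $u$ of \eqref{H}, with $g=0$, such that $\limsup_{x\to0}|u(x)-u(0)|/|x|^\alpha=+\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:optimal}
Let $\eta:(0,+\infty)\to(0,+\infty)$ satisfy $\eta(t)\to0$ as $t\to0$. Then there are $f\in C(\Ob)$ and a solution $u$ of \eqref{H}, with $g=0$, such that
\[
\limsup_{x\to0}\frac{|u(x)-u(0)|}{\eta(|x|)\,|x|^\alpha\,\Theta(1/|x|)}=+\infty .
\]
\end{theorem}

\subsection{A lacunary construction}

We run the chain of Lemma~\ref{lem:chain} backwards, placing a bump at each scale. The bumps have alternating signs. As a result, both global slopes grow near the origin while their difference stays small.

Let us fix the profile. For a nonzero function $\zeta\in C^\infty_c(\R^N)$, the quotient $Q_\zeta(x,y)$ tends to $0$ as $|x-y|$ tends to $0$ or to $+\infty$, so $[\zeta]_\alpha$ is attained. After a translation, a normalization and a rescaling, we obtain $\zeta\in C_c^\infty(B_1)$ and $z\in B_1\setminus\{0\}$ such that
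\[
[\zeta]_\alpha=1\qquad\text{and}\qquad\zeta(z)-\zeta(0)=|z|^\alpha .
\]
Thus $G[-\zeta](0)=1$. Moreover, $\kappa:=G[\zeta](0)<1$. Indeed, if $\kappa=1$, then this slope is attained at some $y\ne0$. We would get $\zeta(z)-\zeta(y)=|z|^\alpha+|y|^\alpha>|z-y|^\alpha$, contradicting $[\zeta]_\alpha=1$.

We also fix a nonnegative $\xi\in C_c^\infty(B_1\cap\{x_1>0\})$ with $G[-\xi](0)=1$, and we set $P:=4/\min\{\alpha,1-\alpha\}$. In this subsection, $C$ depends only on $\alpha$, $\zeta$ and $\xi$.

\begin{proposition}\label{prop:lacunary}
There is $\eps_*\in(0,1/4]$ with the following property. Let $\{\eps_n\}_{n\ge1}\subset(0,\eps_*]$ be nonincreasing, with $\eps_n\to0$ and $\sum_n\eps_n=+\infty$. Set $\sigma_n:=1+\sum_{1\le k<n}\eps_k$ for $n\ge0$, and assume that
\begin{equation}\label{gap}
0<r_n\le(\eps_n/\sigma_n)^P\,r_{n-1},\qquad\text{for all }n\ge1 .
\end{equation}
Then there are $f\in C(\Ob)$ and a solution $u$ of \eqref{H}, with $g=0$, such that for all $n\ge1$ and $x,y\in\Ob$,
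\begin{align}
|f(x)-f(y)|&\le C\left(\eps_{n+1}+\frac{\sigma_n}{r_n}|x-y|\right),\label{fmod}\\
(-1)^n\big(u(r_nz)-u(0)\big)&\ge\frac{\sigma_n}{4}\,|r_nz|^\alpha.\label{blow}
\end{align}
\end{proposition}

\begin{proof}
We require $\eps_*\le\min\{|z|,(1-\kappa)/4\}$, and we decrease it further in Step 1. All the functions $u_n$, $v_n$ and $u$ below are supported in $\overline B_{r_0}$. By Proposition~\ref{prop:facts}~$(i)$, their slopes can be computed in $\R^N$. Set $\zeta_n(x):=r_n^\alpha\zeta(x/r_n)$ and
\[
v_0(x):=r_0^\alpha\big(\xi(x/r_0)-(1-\eps_1)\xi(-x/r_0)\big),\qquad v_n:=\lambda_n\zeta_n-v_{n-1},\qquad u_n:=(-1)^nv_n.
\]
The numbers $\lambda_n\in[\sigma_n/2,2\sigma_n]$ are chosen in Step 2. Note that $u_n=u_0+\sum_{k=1}^n(-1)^k\lambda_k\zeta_k$.

\medskip

\textbf{Step 1}: \textit{separation of scales.} The estimates of this step hold for any choice of $\lambda_k\in[0,2\sigma_k]$. We have $\sigma_k\le\sigma_{k+1}\le2\sigma_k$ and $r_{k+1}\le4^{-P}r_k$. Summing geometric series, we see that $u_n$ converges uniformly to a function $u$, and that
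\[
\|\nabla v_{n-1}\|_\infty\le C\sigma_nr_{n-1}^{\alpha-1},\qquad[\nabla v_n]_\alpha\le C\frac{\sigma_n}{r_n},\qquad\sum_{k\ge n}\lambda_k\|\zeta_k\|_\infty\le C\sigma_nr_n^\alpha .
\]
Let $t_n:=\sqrt{r_nr_{n-1}}$. By \eqref{gap}, both $(t_n/r_{n-1})^{1-\alpha}$ and $(r_n/t_n)^\alpha$ are at most $(\eps_n/\sigma_n)^2\le\eps_*\eps_n/\sigma_n$. So, if $\eps_*$ is small enough, then for every $n\ge1$,
\begin{align}
Q_{v_{n-1}}(x,y)&\le\eps_n/4&&\text{if }|x-y|\le t_n,\label{head}\\
\textstyle\sum_{k\ge n}\lambda_kQ_{\zeta_k}(x,y)&\le\eps_n/4&&\text{if }|x-y|\ge t_n,\label{tail}\\
\big|G[\pm v_{n-1}](x)-G[\pm v_{n-1}](0)\big|&\le\eps_n&&\text{if }|x|\le2t_n.\label{flat}
\end{align}
The last estimate uses Proposition~\ref{prop:facts}~$(ii)$. By Proposition~\ref{prop:facts}~$(iii)$,
\begin{equation}\label{decouple}
\Big|G[\pm v_n]-\max\big\{\lambda_nG[\pm\zeta_n],\,G[\mp v_{n-1}]\big\}\Big|\le\eps_n/4\qquad\text{on }\R^N.
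\end{equation}

\textbf{Step 2}: \textit{choice of the coefficients.} We choose $\lambda_n$ inductively so that the numbers $S_n:=G[-v_n](0)$ satisfy
\begin{equation}\label{induct}
G[v_n](0)=S_n-\eps_{n+1}\quad(n\ge0),\qquad|S_n-S_{n-1}-\eps_{n+1}|\le\eps_n/4\quad(n\ge1).
\end{equation}
For $n=0$ this holds with $S_0=1$. Assume that it holds up to $n-1$. Summing the second relation, and using that $\{\eps_k\}_k$ is nonincreasing with $\eps_1\le1/4$, we get $\frac34\sigma_n\le S_{n-1}\le\frac54\sigma_n$. Therefore
\[
I_n:=[S_{n-1}-\eps_n,\,S_{n-1}+2\eps_n]\subset[\sigma_n/2,\,2\sigma_n],
\]
and every $\lambda_n\in I_n$ satisfies $\kappa\lambda_n\le S_{n-1}$. For such $\lambda_n$, inequality \eqref{decouple} at the origin becomes
\begin{equation}\label{origin}
\big|G[-v_n](0)-\lambda_n\big|\le\eps_n/4\qquad\text{and}\qquad\big|G[v_n](0)-S_{n-1}\big|\le\eps_n/4 .
\end{equation}
The difference $G[-v_n](0)-G[v_n](0)$ depends continuously on $\lambda_n$. By \eqref{origin}, it is negative at the left end of $I_n$ and larger than $\eps_n$ at the right end. We choose $\lambda_n\in I_n$ so that it equals $\eps_{n+1}$. Then \eqref{induct} follows from \eqref{origin}.

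\medskip

\textbf{Step 3}: \textit{the right hand side.} Set $f_n:=G[-u_n]-G[u_n]$. This function is Lipschitz with constant $C\sigma_n/r_n$. By \eqref{flat} and \eqref{induct}, both slopes $G[\pm v_{n-1}]$ are within $2\eps_n$ of $S_{n-1}$ on $B_{2t_n}$. Also, $\lambda_nG[\pm\zeta_n]\le S_{n-1}+2\eps_n$ everywhere. So \eqref{decouple} shows that both slopes $G[\pm v_n]$ are within $3\eps_n$ of $S_{n-1}$ on $B_{2t_n}$. Hence
\begin{equation}\label{small}
|f_{n-1}|\le4\eps_n\quad\text{and}\quad|f_n|\le6\eps_n\qquad\text{on }B_{2t_n}.
\end{equation}
The function $u-u_n$ is supported in $B_{t_{n+1}}$. If $|x|\ge2t_{n+1}$, then \eqref{tail} gives $Q_{u-u_n}(x,y)\le\eps_{n+1}/4$ for all $y\ne x$. In particular, $G[\pm u]$ are finite away from the origin. Define $f:=G[-u]-G[u]$ on $\R^N\setminus\{0\}$ and $f(0):=0$. We have just shown that
\[
|f-f_n|\le\eps_{n+1}/2\qquad\text{outside }B_{2t_{n+1}}.
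\]
If $0<|x|<2t_{n+1}$, take $k\ge n+1$ with $2t_{k+1}\le|x|<2t_k$. Then \eqref{small} gives $|f(x)|\le|f_k(x)|+\eps_{k+1}/2\le7\eps_{n+1}$. It also gives $|f_n|\le4\eps_{n+1}$ on $B_{2t_{n+1}}$. Altogether,
\[
\|f-f_n\|_\infty\le11\,\eps_{n+1}.
\]
Thus $f$ is continuous and satisfies \eqref{fmod}.

\medskip

\textbf{Step 4}: \textit{the origin.} Since $\eps_*\le|z|<1$, we have $t_{n+1}\le|r_nz|\le t_n$. By \eqref{head} and \eqref{tail},
\[
(-1)^n\,\frac{u(r_nz)-u(0)}{|r_nz|^\alpha}\ge\lambda_n-\frac{\eps_n}{4}-\frac{\eps_{n+1}}{4}\ge\frac{\sigma_n}{4},
\]
which is \eqref{blow}. Since $\sigma_n\to+\infty$, we get $G[u](0)=G[-u](0)=+\infty$. So $G[-u]=G[u]+f$ holds at every point of $\Omega$, and $u$ is a solution by Proposition~\ref{prop:pointwise}.
\end{proof}

\begin{remark}\normalfont
The singularity is not an artifact of the notion of solution. The functions $u_n\in C_c^\infty(\Omega)$ solve $Lu_n=f_n$ in the classical sense, and both $u_n\to u$ and $f_n\to f$ uniformly.
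\end{remark}

\subsection{Choice of the scales}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
$(i)$ Since $L$ is homogeneous, we may assume that $|f(x)-f(y)|\le\omega(|x-y|)$. Given a compact set $K\subset\Omega$, apply Theorem~\ref{thm:reg}~$(i)$ at every $x_0\in K$, with $R=\dist(K,\partial\Omega)$. By \eqref{D}, the integral stays bounded as $r\to0$.

\medskip

$(ii)$ We define the sequences inductively. Given $r_{n-1}$ and $\sigma_n$, consider
\[
E_n:=\Big\{\eps\in(0,\eps_*]:\ \eps\le\omega\big(r_{n-1}(\eps/\sigma_n)^{P+1}\big)\Big\}.
\]
This set is nonempty, since otherwise $\omega(t)=O(t^{1/(P+1)})$ near $0$ and \eqref{D} would hold. Set
\[
\eps_n:=\max E_n,\qquad r_n:=(\eps_n/\sigma_n)^Pr_{n-1},\qquad h_n:=r_n\eps_n/\sigma_n,\qquad\sigma_{n+1}:=\sigma_n+\eps_n .
\]
Since $E_{n+1}\subset E_n$, the sequence $\{\eps_n\}_n$ is nonincreasing. Moreover, $h_n$ decreases to $0$ and $\eps_n\le\omega(h_n)$, so $\eps_n\to0$. By maximality, $\eps_n=\omega(h_n)$ as soon as $\eps_n<\eps_*$.

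\medskip

\textbf{Claim:} $\sum_n\eps_n=+\infty$.

Suppose that $\bar\sigma:=\sup_n\sigma_n$ is finite. Let $n$ satisfy $\eps_n<\eps_*$ and let $t\in(h_{n+1},h_n]$. Then $\omega(t)\le\eps_n$. The number $\eps:=\sigma_{n+1}(t/r_n)^{1/(P+1)}$ is larger than $\eps_{n+1}$, so it does not belong to $E_{n+1}$. Thus either $\eps>\eps_*$ or $\eps>\omega(t)$. In both cases $\omega(t)\le\eps$. The change of variable $s=\bar\sigma(t/r_n)^{1/(P+1)}$ now gives
\[
\int_{h_{n+1}}^{h_n}\frac{\omega(t)}{|\log\omega(t)|}\,\frac{dt}{t}\le\frac{P+1}{\log(1/\eps_n)}\int_0^{\bar\sigma}\min\{\eps_n,s\}\,\frac{ds}{s}=(P+1)\,\eps_n\,\frac{1+\log(\bar\sigma/\eps_n)}{\log(1/\eps_n)} .
\]
The right hand side is $O(\eps_n)$, and hence summable. So \eqref{D} holds, a contradiction. This proves the claim.

\medskip

Let $u$ and $f$ be given by Proposition~\ref{prop:lacunary}. In view of \eqref{blow}, we only have to check that $f\in C^\omega(\Omega)$. Let $h:=|x-y|\in[h_{n+1},h_n)$ with $n\ge1$. Since $\omega$ is nondecreasing and concave,
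\[
\eps_{n+1}\le\omega(h_{n+1})\le\omega(h)\qquad\text{and}\qquad\frac{\sigma_n}{r_n}h=\frac{\eps_n}{h_n}h\le\frac{\omega(h_n)}{h_n}h\le\omega(h).
\]
So \eqref{fmod} gives $|f(x)-f(y)|\le2C\omega(h)$. For $h\ge h_1$, it is enough to use that $f$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Set $r_n:=r_0\prod_{k=1}^n(\eps_*/k^2)^P$ and $\eta_n:=\eta(|r_nz|)$. Then $\log(1/r_n)\sim2Pn\log n$, and so $\Theta(1/|r_nz|)\sim2Pn$. Define
\[
\eps_n:=\eps_*\min\Big\{1,\ \frac1n+\sup_{k\ge n}\sqrt{\eta_k}\Big\}.
\]
This sequence is nonincreasing, tends to $0$ and satisfies $\eps_n\ge\eps_*/n$. Since $n\eps_n\le\sigma_n\le n$, condition \eqref{gap} holds, and Proposition~\ref{prop:lacunary} applies. By \eqref{blow}, the quotient in the statement at $x=r_nz$ is bounded below by a positive multiple of $\eps_n/\eta_n$. This tends to $+\infty$.
\end{proof}

\section{Applications to the uniqueness problem}

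\subsection{Perron's method}

We need Perron's method \cite{I} between two given barriers. The pointwise formulation allows for a short proof. As in \cite{CLM}, we use powers of the distance as barriers.

Let $K\subset\Ob$ be closed and nonempty, and set $\psi_K:=\dist(\cdot,K)^{\alpha/2}$. Let $x\in\Omega$ with $r:=\dist(x,K)>0$. Clearly $G[\psi_K](x)\ge r^{-\alpha/2}$. Since $(1+t)^{\alpha/2}\le1+t^\alpha/2$, we also have $G[-\psi_K](x)\le r^{-\alpha/2}/2$. Therefore
\begin{equation}\label{barrier}
G[-M\psi_K]<G[M\psi_K]+f\quad\text{on }\Omega\setminus K,\qquad\text{whenever }M>2D^{\alpha/2}\|f\|_\infty .
\end{equation}

\begin{proposition}\label{prop:perron}
Let $\underline u\le\overline u$ be a subsolution and a supersolution of $Lu=f$, both equal to $g$ on $\partial\Omega$. Then \eqref{H} has a solution $u$ with $\underline u\le u\le\overline u$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the set of subsolutions $w$ with $\underline u\le w\le\overline u$, and let $u:=\sup\mathcal F$.

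\medskip

\textbf{Claim 1}: \textit{$u\in C(\Ob)$.} Let $y\in\Omega$. Take $M$ as in \eqref{barrier}, and so large that $M\dist(y,\partial\Omega)^{\alpha/2}\ge\max\overline u-\min\underline u$. For $w\in\mathcal F$, the function $w-w(y)-M\psi_{\{y\}}$ is nonpositive on $\partial\Omega\cup\{y\}$. By \eqref{touch} and \eqref{barrier}, it cannot attain its maximum anywhere else. Hence $u\le u(y)+M\psi_{\{y\}}$. Since $M$ can be chosen locally uniformly in $y$, the function $u$ is continuous in $\Omega$. Continuity at $\partial\Omega$ follows from $\underline u\le u\le\overline u$.

\medskip

\textbf{Claim 2}: \textit{$u$ is a subsolution.} Let $x\in\Omega$ and $G[-u](x)<S<+\infty$. Take $w_n\in\mathcal F$ with $w_n(x)\to u(x)$, and let $x_n$ maximize $w_n-Sd(x,\cdot)$. Then
\[
w_n(x)\le w_n(x_n)-Sd(x,x_n)\le u(x)-\big(S-G[-u](x)\big)d(x,x_n),
\]
so $x_n\to x$. By \eqref{touch}, $G[-w_n](x_n)\le S$. Hence $0\le G[w_n](x_n)\le S-f(x_n)$ for large $n$. For every $y\in\Ob$, it follows that
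\[
w_n(x)-u(y)\le w_n(x_n)-w_n(y)\le(S-f(x_n))\,d(x_n,y).
\]
In the limit we get $G[u](x)\le S-f(x)$, which proves the claim.

\medskip

\textbf{Claim 3}: \textit{$u$ is a supersolution.} Otherwise, there are $x\in\Omega$ and $S>G[u](x)$ with $G[-u](x)>S+f(x)$. Since $\overline u$ is a supersolution, \eqref{touch} forces $u(x)<\overline u(x)$. Set
\[
w_\eps:=\max\{u,\ u(x)+\eps-Sd(x,\cdot)\}.
\]
Then $u\le w_\eps\le u+\eps$, and the set $U_\eps:=\{w_\eps>u\}$ shrinks to $\{x\}$ as $\eps\to0$. Outside $U_\eps$, the subsolution inequality for $w_\eps$ follows from \eqref{touch}. On $U_\eps$ we have $G[w_\eps]\le S$. Moreover, evaluating the quotients at a fixed point $y\ne x$ shows that
\[
\liminf_{\eps\to0}\ \inf_{U_\eps}G[-w_\eps]\ge G[-u](x)>S+f(x).
\]
So $w_\eps\in\mathcal F$ for small $\eps$. This contradicts $w_\eps(x)>u(x)$.
\end{proof}

\subsection{The set of solutions}

Denote by $\mathcal S$ the set of solutions of \eqref{H}, endowed with the uniform distance. It is nonempty for every bounded $f\in C(\Omega)$ and every $g\in C(\partial\Omega)$, by the existence theorem of \cite{CLM}. The next proof propagates the maximum of $u-v$ along optimal jumps, a device known from the finite difference infinity Laplacian \cite{AS,LG}. Proposition~\ref{prop:gamma} guarantees that optimal jumps exist.

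\begin{theorem}\label{thm:structure}
Assume that $f\in C^{0,\gamma}_{\rm loc}(\Omega)$ for some $\gamma\in(\alpha,1]$. Then $\mathcal S$ is totally ordered, and $u\mapsto\max u$ is an isometry from $\mathcal S$ onto an interval of length at most
\[
\big(D^\alpha\min\{\sup f,\,-\inf f\}-\osc g\big)_+ .
\]
In particular, the solution is unique if $f\le D^{-\alpha}\osc g$ in $\Omega$, or if $f\ge-D^{-\alpha}\osc g$ in $\Omega$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:gamma}, the two slopes of a solution are finite in $\Omega$, and they are attained whenever they are positive. Let $u,v\in\mathcal S$ satisfy $M:=\max(u-v)>0$, and consider the compact set $E:=\{u-v=M\}\subset\Omega$. Since $u$ and $v$ solve the same equation, \eqref{touch} implies that
\[
G[-u]=G[-v]\quad\text{and}\quad G[u]=G[v]\qquad\text{on }E.
\]
Let $p$ maximize $u$ over $E$. If $G[-u](p)>0$, then this slope is attained at some $y$, and
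\[
0<u(y)-u(p)=G[-v](p)\,d(p,y),\qquad v(y)-v(p)\le G[-v](p)\,d(p,y).
\]
Thus $y\in E$ and $u(y)>u(p)$, which is impossible. Hence $G[-u](p)=G[-v](p)=0$, that is, $p$ is a global maximizer of both $u$ and $v$. In the same way, a minimizer $q$ of $v$ over $E$ is a global minimizer of both functions.

In particular, $\max u-\max v=M$. If $\max(v-u)$ were also positive, the same argument would give $\max v>\max u$. So $v\le u$ and $\|u-v\|_\infty=\max u-\max v$.

Next, $\osc u=\max v+M-\min u\ge\osc g+M$. The equation at $p$ and $q$ gives
\[
-f(p)=G[u](p)\ge D^{-\alpha}\osc u\qquad\text{and}\qquad f(q)=G[-u](q)\ge D^{-\alpha}\osc u .
\]
This yields the stated bound on $M$.

Finally, let $t\in(0,M)$. Proposition~\ref{prop:perron} applies to $\underline u:=\max\{v,u-t\}$ and $\overline u:=\min\{u,v+M-t\}$. Both functions have maximum $\max u-t$, and so does the resulting solution. Therefore the image of $\mathcal S$ is an interval.
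\end{proof}

We finish by showing that the interval can be nondegenerate, whatever the open set $\Omega$.

\begin{theorem}\label{thm:nonunique}
There is a Lipschitz function $f:\Ob\to\R$ such that \eqref{H}, with $g=0$, has a continuum of solutions.
\end{theorem}

\begin{proof}
We may assume that $\overline B_{3\rho}\subset\Omega$ for some $\rho>0$. Take any $v\in C_c^\infty(B_\rho)$ with $\min v=-1$, and set $f:=G[-v]-G[v]$. Then $v\in\mathcal S$, and $f$ is Lipschitz by Proposition~\ref{prop:facts}. Let $\chi\in C_c^\infty(\Omega)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{3\rho}$. Fix $\tau\in(0,1]$ with $\tau[\chi]_\alpha\le D^{-\alpha}$, and set $w:=v+\tau\chi$. We show that $w$ is a subsolution. Fix $x\in\Omega$.

First, the supremum defining $G[-v](x)$ can be restricted to $y\in\overline B_\rho$. Indeed, if $y\notin\overline B_\rho$ and $v(y)>v(x)$, then $x\in B_\rho$, and $y$ can be replaced by the point of $\partial B_\rho$ on the segment $[x,y]$. For $y\in\overline B_\rho$ we have $w(y)-w(x)\ge v(y)-v(x)$. Hence $G[-w](x)\ge G[-v](x)$.

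Second, we check that $w(x)-w(y)\le G[v](x)\,d(x,y)$ for all $y\in\Ob$.

\smallskip
\textbf{Case 1}: $y\in B_{3\rho}$. Then $w(x)-w(y)\le v(x)-v(y)$.

\smallskip
\textbf{Case 2}: $y\notin B_{3\rho}$ and $x\in B_\rho$. Then $|x-y|\ge2\rho$. Since $v$ takes the value $-1$ in $B_\rho$, we get $w(x)-w(y)\le v(x)+1\le G[v](x)(2\rho)^\alpha$.

\smallskip
\textbf{Case 3}: $y\notin B_{3\rho}$ and $x\notin B_\rho$. Then $G[v](x)\ge D^{-\alpha}$, while $w(x)-w(y)=\tau(\chi(x)-\chi(y))\le D^{-\alpha}d(x,y)$.

\smallskip
Consequently, $G[w]+f\le G[v]+f=G[-v]\le G[-w]$ in $\Omega$, so $w$ is a subsolution. By \eqref{barrier}, for large $M$ the function $M\psi_{\partial\Omega}$ is a supersolution. It lies above $w$ and vanishes on $\partial\Omega$. Proposition~\ref{prop:perron} provides $u\in\mathcal S$ with $u\ge w$, and thus $u\neq v$. By Theorem~\ref{thm:structure}, $\mathcal S$ is isometric to a nondegenerate interval.
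\end{proof}

\end{document}
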